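# Optimal amplification of a spontaneous collapse rate by a near-critical Ising chain

Claude

*Autonomous unpublished manuscript*

## Abstract

A qubit attached to a quantum Ising chain can be used to estimate the rate $\lambda$ of a collapse mechanism acting on the chain. Simulations of up to five spins have suggested that criticality improves the estimate. Here we derive the optimal scaling for long chains, counting time as a resource. For a maximally mixed chain, no nearest-neighbour Hamiltonian of strength $J$ gives the probe more than $\sqrt{J/(2\lambda)}$ times the information rate of an ideally monitored spin. A static, near-critical Ising chain reaches this limit up to a constant, whatever its initial state. For an infinite chain and a probe prepared and read out transversely to its field, we also prove that criticality is necessary. The optimal gain requires $|1-h/J|$ to be of order $\sqrt{\lambda/J}$, where $h$ is the transverse field. At any fixed $h/J$, including $h=J$, the best gain is of order $(J/\lambda)^{1/3}$. The square-root gain of a maximally mixed chain survives short-range correlations of the collapse noise.

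## I. Introduction

Collapse models add stochastic and non-linear terms to the Schrödinger equation in order to explain the absence of macroscopic superpositions [1]. On average, these terms act as a weak decoherence process, and testing a model amounts to estimating a very small rate [2]. Critical many-body systems are natural candidates for amplifying such a signal [3], although their advantage can disappear once the duration of the experiment is counted [4].

Zicari, Carlesso, Trombettoni and Paternostro [5] proposed to read the collapse rate $\lambda$ from one noiseless qubit attached to a transverse-field Ising chain. For $N\le5$ spins, they found numerically that the Quantum Fisher Information (QFI) of the probe, at a selected time, peaks near the critical field. They observed no systematic growth with $N$. Their study leaves open how large the amplification can be, and whether it requires criticality.

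The general theory of noise estimation does not settle these questions. With arbitrary control and readout of all the spins, the largest QFI per unit time is $N/\lambda$, attained by rapidly measuring and resetting the system [6–8]. This bound diverges for a long chain and does not determine what one boundary qubit can collect. An extensive information rate from a single node was recently established for field sensing in a critical network, using all-to-all feedback based on measurements of every node [9]. In a closed chain, a Majorana edge mode protects the local QFI of a boundary-encoded parameter, but the protected value vanishes at the transition [10].

In this paper we obtain matching upper and lower scaling bounds for the scheme of Ref. [5]. To our knowledge, these are the first such bounds for a bulk noise rate read from a boundary qubit. They give a gain of order $\lambda^{-1/2}$ in a narrow window beside the critical point, against $\lambda^{-1/3}$ at any fixed field.

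Several ingredients come from earlier work. The closure of Majorana correlators under Pauli noise was established by Pocklington and Clerk [11], who also studied an edge probe of a decohered critical ground state. A Floquet analogue is treated in Ref. [12]. The Ising edge mode [13,14] and its decay under local noise [15] are well known. So are the link between operator size and dissipative decay [16,17], and the use of unpolarised spins to amplify a signal on a probe [18].

Sec. II defines the figure of merit, and Sec. III introduces and reduces the model. Sec. IV gives the limit imposed by locality. Sec. V shows when the Ising chain reaches it, and Sec. VI draws the conclusions. The longer proofs are in the Appendices.

## II. Non-equilibrium probing

A probe qubit, initially uncorrelated with the system, interacts with it for a time $t$. Its spin is then measured along a unit vector $n$. If the outcome has mean $\mu$, the Fisher information is

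$$F=\frac{(\partial_\lambda\mu)^2}{1-\mu^2},\tag{1}$$

with $F=0$ when $\mu^2=1$. The QFI $G(t)$ of the probe is the supremum of $F$ over $n$ [19].

A total time $T$ allows $T/t$ repetitions. We therefore define the *gain* $R$, which controls the Cramér–Rao bound:

$$R=\lambda\sup\frac{G(t)}{t},\qquad \frac{\operatorname{Var}(\lambda)}{\lambda^2}\ge\frac1{\lambda TR}.\tag{2}$$

The supremum runs over $t>0$ and the initial probe state. An ideally monitored spin has $R=1$, so $R$ is an effective number of such spins. As usual in local estimation, the settings may be chosen for the value of $\lambda$ of interest, and are held fixed when differentiating.

All the dynamics below will take the form

$$\frac{d\psi}{d\tau}=[A(\tau)-\lambda K]\psi,\qquad \mu=\langle n,\psi(\tau)\rangle,\qquad \tau=2t,\tag{3}$$

on a real Hilbert space. Here $A$ is antisymmetric, $K\ge0$, $\|\psi(0)\|\le1$ and $\|n\|=1$.

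Let $\phi(\tau')$ solve the transposed equation backwards from $\phi(\tau)=n$. Then $\partial_\lambda\mu=-\int_0^\tau\langle\phi,K\psi\rangle d\tau'$, and the Cauchy–Schwarz inequality gives

$$(\lambda\partial_\lambda\mu)^2\le\Big(\lambda\!\int_0^\tau\!\langle\phi,K\phi\rangle d\tau'\Big)\Big(\lambda\!\int_0^\tau\!\langle\psi,K\psi\rangle d\tau'\Big).$$

The two factors equal $(1-\|\phi(0)\|^2)/2$ and $(\|\psi(0)\|^2-\|\psi(\tau)\|^2)/2$. Each is at most $(1-\mu^2)/2$, because $|\mu|$ exceeds neither $\|\phi(0)\|$ nor $\|\psi(\tau)\|$. Hence

$$F\le\frac1{2\lambda}\int_0^\tau\langle\psi,K\psi\rangle d\tau',\qquad \lambda^2F\le\frac{\lambda|\partial_\lambda\mu|}{2}\le\frac14.\tag{4}$$

## III. The model

We use the model of Ref. [5], with the probe labelled $0$ and the chain numbered away from it:

$$H=-h_p\sigma_0^x-J_p\sigma_0^z\sigma_1^z-h\sum_{j=1}^N\sigma_j^x-J\sum_{j=1}^{N-1}\sigma_j^z\sigma_{j+1}^z,\tag{5}$$

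$$\frac{d\rho}{dt}=-i[H,\rho]-2\lambda\mathcal K\rho,\qquad \mathcal K=\frac14\sum_{j=1}^N[\sigma_j^z,[\sigma_j^z,\,\cdot\,]].\tag{6}$$

We take $h,J>0$. The closed infinite chain is critical at $h=J$. Every Pauli string is an eigenvector of $\mathcal K$, and its eigenvalue is the number of chain sites carrying $\sigma^x$ or $\sigma^y$.

We start the Jordan–Wigner strings at the probe:

$$\gamma_{2j+1}=\sigma_0^x\cdots\sigma_{j-1}^x\sigma_j^z,\qquad \gamma_{2j+2}=\sigma_0^x\cdots\sigma_{j-1}^x\sigma_j^y,\qquad 0\le j\le N.\tag{7}$$

Direct commutation gives $i[H,\gamma_m]=2(b_{m-1}\gamma_{m-1}-b_m\gamma_{m+1})$ and $\mathcal K\gamma_m=d_m\gamma_m$, where $b_0=b_{2N+2}=0$ and

$$(b_m)_{m\ge1}=(h_p,J_p,h,J,h,J,\dots),\qquad (d_m)_{m\ge1}=(0,0,0,1,1,2,2,\dots).\tag{8}$$

The expectation values $v_m=\operatorname{Tr}(\rho\gamma_m)$ thus obey exactly

$$\frac{dv_m}{d\tau}=b_{m-1}v_{m-1}-b_mv_{m+1}-\lambda d_mv_m .\tag{9}$$

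This is an instance of the closure found in Ref. [11]. It has the form of Eq. (3), with $K=\operatorname{diag}(d_m)$. The components $v_1$ and $v_2$ are the $z$ and $y$ polarisations of the probe.

We call a protocol *transverse* if the probe is prepared and measured in the $yz$ plane, and write $R_\perp$ for the gain restricted to such protocols. Every $\gamma_m$ with $m\ge3$ contains $\sigma_0^x$, so a transverse preparation has $v_m(0)=0$ for $m\ge3$. This has two consequences.

First, the statistics of a transverse protocol do not depend on the state of the chain. Resetting the probe alone therefore produces independent, identically distributed runs. The chain never has to be cooled or prepared.

Second, a maximally mixed chain gives $\rho=2^{-N-1}(\mathbb 1+\sum_mv_m\gamma_m)$. The probe then stays in the $yz$ plane, and transverse measurements attain its full QFI.

The simplest transverse protocol prepares an eigenstate of $\sigma_0^z$, as in Ref. [5], and measures $\sigma_0^z$. We denote its mean outcome by $z$ and set $R_z=\lambda\sup_t(\partial_\lambda z)^2/t$. Then $R_z\le R_\perp\le R$.

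## IV. Many-body limit to the estimation of the collapse rate

Our first result applies also to interacting and driven chains.

**Result 1.** *In Eq. (6), let $H(t)$ consist of arbitrary on-site terms and nearest-neighbour terms with $\|H_{j,j+1}(t)\|\le J$ for all $j\ge0$. If the chain is initially maximally mixed, then for every $N$ and every probe state*

$$G(t)\le\min\Big\{\frac{2Jt^2}{\lambda},\frac1{4\lambda^2}\Big\},\qquad R\le\sqrt{\frac{J}{2\lambda}}.\tag{10}$$

To prove this, write $\rho=2^{-N-1}(\mathbb 1+\psi)$ and use the scalar product $2^{-N-1}\operatorname{Tr}(\psi\psi')$ on Hermitian operators. Then $\psi$ obeys Eq. (3) with $K=\mathcal K$. Following Ref. [20], decompose $\psi=\sum_j\psi_j$, where $\psi_j$ collects the Pauli strings whose last non-identity factor is at site $j$.

The projector $\Theta_j$ onto strings ending beyond $j$ commutes with $\mathcal K$. Only $H_{j,j+1}$ connects its range to its kernel, and it does so by connecting $\psi_j$ to $\psi_{j+1}$. Therefore

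$$\frac{d}{dt}\langle\psi,\Theta_j\psi\rangle\le4J\|\psi_j\|\|\psi_{j+1}\|.$$

The right-hand sides sum to at most $4J$. Since $\mathcal K\le\sum_{j\ge0}\Theta_j$ and $\Theta_j\psi(0)=0$, we obtain $\langle\psi,\mathcal K\psi\rangle\le4Jt$. Eq. (4) now gives both bounds on $G$, and their geometric mean gives the bound on $R$.

For the Ising model with $|J_p|\le J$, the same limit holds for $R_\perp$ in any state of the chain, because $R_\perp$ does not depend on that state.

## V. Analysis and results

### A. Reaching the limit

For $h<J$, the infinite chain at $\lambda=0$ has a stationary edge mode. It is supported on odd $m$, with $v_{2k+3}=(h_p/J_p)(h/J)^kv_1$. It extends over

$$\ell=(1-h^2/J^2)^{-1}$$

spins, and its weight on the probe is $(1+\ell h_p^2/J_p^2)^{-1}$. For the choice $h_p=J_p$ of Ref. [5], this weight vanishes at the transition. We keep it equal to $2/3$ by setting

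$$J_p=J,\qquad h_p=J/\sqrt{2\ell}.\tag{11}$$

**Result 2.** *Let $20\le\ell\le\frac15\sqrt{J/\lambda}$ and $N\ge30J/(\lambda\ell)$, with the probe tuned as in Eq. (11). For every initial state of the chain,*

$$R_z>\ell/36.\tag{12}$$

The proof is in Appendix B. By Eq. (4), a readout time that achieves Eq. (12) satisfies $t<9/(\lambda\ell)$.

For $\lambda\le10^{-4}J$, choose $1-h^2/J^2=5\sqrt{\lambda/J}$ and any $N\ge150\sqrt{J/\lambda}$. Results 1 and 2 then give

$$\frac1{180}\sqrt{\frac J\lambda}<R_\perp\le\frac1{\sqrt2}\sqrt{\frac J\lambda}.\tag{13}$$

The lower bound holds in particular for the Gibbs states used in Ref. [5]. At the smallest allowed $N$ it is proportional to $N$, which is the scaling of the optimum with full control and readout [6–8].

### B. The role of criticality

We now allow any transverse field, and any time dependence of the probe's field and coupling. The symbol $N=\infty$ denotes the limit at fixed $\lambda$ and $t$, which exists by Appendix A.

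**Result 3.** *Let $N=\infty$, $\lambda\le J$ and $x=|1-h/J|\sqrt{J/\lambda}$. For all bounded, piecewise continuous $h_p(t)$ and $J_p(t)$,*

$$R_\perp\le27\Big(\frac J\lambda\Big)^{1/3}+9\Big(\frac J\lambda\Big)^{1/2}\min\{x,x^{-1}\}^{1/3}.\tag{14}$$

*Conversely, for each fixed $h/J>0$ there is a constant $c>0$ such that, for all sufficiently small $\lambda/J$, some static $h_p$ and $J_p$ give $R_z\ge c(J/\lambda)^{1/3}$.*

The two statements are proved in Appendices C and D. For fixed $h\ne J$, the last term of Eq. (14) is at most $9|1-h/J|^{-1/3}(J/\lambda)^{1/3}$. For $h=J$ it vanishes. At every fixed field the optimal gain is therefore of order $(J/\lambda)^{1/3}$. A gain of order $(J/\lambda)^{1/2}$ requires $x$ to stay away from both zero and infinity.

A heuristic picture, not used in the proofs, explains the exponents. A mode spread over $\ell$ spins decays at a rate of order $\lambda\ell$. It remains bound to the probe while this rate is below the gap that separates it from the continuum. At an ordinary band edge the gap is of order $J/\ell^2$, which allows $\ell\sim(J/\lambda)^{1/3}$. Near the transition the gap of the edge mode is of order $J/\ell$, which allows $\ell\sim(J/\lambda)^{1/2}$. At $h=J$ this gap closes and the low-energy signal escapes into the chain.

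The optimum of an infinite chain thus lies beside the critical point. This does not contradict the fixed-time peaks reported for $N\le5$ [5], but their location cannot be taken as the optimal working point of a long chain.

Setting $\lambda TR\sim1$ in Eq. (2) gives the smallest rate resolvable in time $T$, in the Cramér–Rao sense:

| Sensor | Optimal gain | Resolvable $\lambda$ |
|---|---|---|
| One ideally monitored spin | $1$ | $T^{-1}$ |
| Infinite chain, fixed $h/J$ | $\sim(J/\lambda)^{1/3}$ | $J^{-1/2}T^{-3/2}$ |
| Chain tuned as in Eq. (13) | $\sim(J/\lambda)^{1/2}$ | $J^{-1}T^{-2}$ |

### C. Correlated collapse noise

Spatial correlations replace $\mathcal K$ by $\mathcal K_f=\frac14\sum_{i,j}f_{ij}[\sigma_i^z,[\sigma_j^z,\cdot]]$. The matrix $f$ is real and positive semidefinite, with $f_{ii}=1$. Let $\Phi=\max_i\sum_j|f_{ij}|$. The Gaussian kernel $f_{ij}=e^{-a^2(i-j)^2/4r_C^2}$ of Ref. [5], with lattice spacing $a$ and correlation length $r_C$, has $\Phi\le1+2\sqrt\pi\,r_C/a$.

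**Result 4.** *For a finite, maximally mixed chain with $|J_p|\le J$, the gain $R^{(f)}$ under correlated noise satisfies*

$$\sqrt{R^{(f)}}\ge\sqrt{R_z}-2\sqrt{\Phi-1},\qquad R^{(f)}\le\sqrt{\frac{\Phi J}{2\lambda}},\tag{15}$$

*where $R_z$ refers to uncorrelated noise.*

The proof is in Appendix E. At fixed $r_C/a$ and small $\lambda/J$, the optimal gain remains of order $\sqrt{J/\lambda}$ and is reached with the same settings.

## VI. Conclusions

A single qubit attached to a near-critical Ising chain collects information about the collapse rate as fast as order $\sqrt{J/\lambda}$ ideally monitored spins. It needs only a static Hamiltonian and repeated measurements of one Pauli operator. No nearest-neighbour dynamics improves this scaling for a maximally mixed chain. For transverse protocols on an infinite Ising chain, the exponent drops to $1/3$ at every fixed field, even with time-dependent probe parameters.

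The constants are not optimised, and the two sides of Eq. (13) differ by a factor of about 130. Result 3 does not cover preparation or readout along $\sigma_0^x$, nor finite chains whose far end reflects the signal. Result 1 does not bound the full QFI for a cold chain. As in Ref. [5], the probe is noiseless and collapse is the only noise in the chain. Ordinary $\sigma^z$ dephasing would add to $\lambda$, so an experiment would bound the collapse rate from above.

## Appendix A: Analyticity and Laplace transform

We set $J=1$ throughout the Appendices and write $\zeta$ for a complex value of $\lambda$. The propagator of Eq. (3) is a contraction for $\operatorname{Re}\zeta\ge0$, and is holomorphic for $\operatorname{Re}\zeta>0$. We will use Cauchy's estimate: for a holomorphic function $u$,

$$\lambda|u'(\lambda)|\le\sup_{|\zeta-\lambda|<\lambda}|u(\zeta)|.\tag{A1}$$

Expand the solution of Eq. (9) in powers of $A$ around the diagonal contraction $e^{-\zeta K\tau}$. A path with fewer than $4N$ hops cannot leave the probe, pass the end of an $N$-spin chain and return. Hence, uniformly in $\operatorname{Re}\zeta\ge0$,

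$$|\mu_N-\mu_\infty|\le2\sum_{k\ge4N}\frac{(\tau\sup\|A\|)^k}{k!}.\tag{A2}$$

By Eq. (A1), the derivatives converge as well. The inequality $\lambda|\partial_\lambda\mu|\le(1-\mu^2)/2$, and with it the second part of Eq. (4), therefore holds for $N=\infty$.

For $N=\infty$ and a static probe, let $\hat z(s)=\int_0^\infty e^{-s\tau}z\,d\tau$, where $z(0)=1$, $s=\eta+i\omega$ and $\eta>0$. Successive Schur complements of the tridiagonal generator give

$$\hat z=\frac{s+J_p^2g}{s^2+h_p^2+sJ_p^2g},\qquad g=\frac1{Q_0},\tag{A3}$$

$$Q_k=s_k+h^2P_{k+1},\qquad P_k=\frac{Q_k}{1+s_kQ_k},\qquad s_k=s+k\lambda.\tag{A4}$$

Here $P_k$ and $1/Q_k$ are the corner elements of the resolvents restricted to $m\ge2k+2$ and $m\ge2k+3$, respectively. For $\operatorname{Re}\zeta\ge0$ they have positive real part and modulus at most $1/\eta$.

The definition of $R_z$ gives $|\partial_\lambda z|\le\sqrt{R_z\tau/(2\lambda)}$. Integrating against $e^{-\eta\tau}$ yields

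$$R_z\ge\frac8\pi\,\lambda\eta^3\,|\partial_\lambda\hat z(s)|^2.\tag{A5}$$

## Appendix B: Proof of Result 2

First take $N=\infty$. We differentiate at fixed $s$ and then evaluate at $s=\lambda\ell$. Put $\nu=\lambda\ell^2\le1/25$.

All the $Q_k$ are positive and grow at most linearly. Iterating $Q_k\le s_k+h^2Q_{k+1}$ gives

$$Q_k\le\sum_{j\ge0}h^{2j}\lambda(\ell+k+j)\le\lambda\ell(2\ell+k).\tag{B1}$$

Differentiating Eq. (A4) gives

$$\partial_\lambda Q_{k-1}=k-1+\frac{h^2(\partial_\lambda Q_k-kQ_k^2)}{(1+s_kQ_k)^2}.$$

By Eq. (A1), $\partial_\lambda Q_k$ also grows at most linearly, so iteration leaves no remainder:

$$\partial_\lambda Q_0=\sum_{k\ge1}k\,\Pi_k(1-Q_k^2),\qquad \Pi_k=\prod_{j=1}^k\frac{h^2}{(1+s_jQ_j)^2}.\tag{B2}$$

The products satisfy $h^{2k}(1-2\sum_{j=1}^ks_jQ_j)\le\Pi_k\le h^{2k}$. With $(k)_n=k(k+1)\cdots(k+n-1)$, Eq. (B1) implies

$$k\Big[2\sum_{j=1}^ks_jQ_j+Q_k^2\Big]\le\lambda^2\Big[4\ell^4(k)_1+8\ell^3(k)_2+4\ell^2(k)_3+\tfrac23\ell(k)_4\Big].$$

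Since $\sum_{k\ge1}(k)_nh^{2k}=n!\,h^2\ell^{n+1}$, we obtain

$$\partial_\lambda Q_0\ge h^2\ell^2(1-60\nu^2).\tag{B3}$$

For $J_p=1$, Eq. (A3) gives

$$\partial_\lambda\hat z=-\frac{h_p^2\,\partial_\lambda Q_0}{[s+(s^2+h_p^2)Q_0]^2}.$$

Using $h_p^2=1/(2\ell)$ and $Q_0\le2s\ell$, the bracket is at most $2s(1+\nu^2)$. As $h^2\ge0.95$,

$$s\lambda|\partial_\lambda\hat z|\ge\frac{h^2(1-60\nu^2)}{8(1+\nu^2)^2}>0.107.\tag{B4}$$

Now let $N$ be finite, with $sN\ge30$. Here $\|A\|\le2$. Eq. (A2) and $k!\ge(k/e)^k$ give $|z_N-z_\infty|\le4\cdot2^{-4N}$ for $\tau\le N/4$. At later times the difference is at most $2$. By Eq. (A1), the left side of Eq. (B4) changes by at most

$$4\cdot2^{-4N}+2e^{-sN/4}<0.002.$$

Eq. (A5) then gives $R_z\ge(8/\pi)(0.105)^2\ell>\ell/36$.

## Appendix C: Upper bound in Result 3

We first show that a weak collapse rate barely changes the boundary response $g$, and then transfer this estimate to an arbitrary probe. Put $\delta=|1-h|$ and define the decreasing function

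$$\alpha(\eta)=\frac1\eta\Big[1+2\eta^{-1/2}+2\min\{(\delta\eta)^{-1/2},\delta\eta^{-2}\}\Big].\tag{C1}$$

The minimum is zero when $\delta=0$.

### 1. The recursion is a contraction

Eq. (A4) reads $P_k=\Lambda_{s_k}(P_{k+1})$, where $\Lambda_s(P)=Q/(1+sQ)$ and $Q=s+h^2P$. Direct calculation gives

$$\Lambda_s(P)-\Lambda_s(\tilde P)=\frac{h^2(P-\tilde P)}{(1+sQ)(1+s\tilde Q)},\qquad \operatorname{Re}\Lambda_s(P)=\frac{h^2\operatorname{Re}P+\eta(1+|Q|^2)}{|1+sQ|^2}.\tag{C2}$$

Let $p(s)$ be $P_1$ at $\lambda=0$. It is a fixed point of $\Lambda_s$. Define $q=s+h^2p$, $D=1+sq$ and $\theta=h^2/|D|^2$. Then

$$(1-\theta)\operatorname{Re}p=\frac{\eta(1+|q|^2)}{|D|^2},\tag{C3}$$

so $0<\theta<1$.

Give the right half-plane the hyperbolic metric $|dP|/\operatorname{Re}P$. Its distance obeys

$$2\sinh\frac{\operatorname{dist}(P,\tilde P)}2=\frac{|P-\tilde P|}{\sqrt{\operatorname{Re}P\operatorname{Re}\tilde P}}.$$

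Let $r=\operatorname{dist}(P,p)$ and $r'=\operatorname{dist}(\Lambda_s(P),p)$. Eq. (C2) gives $\sinh(r'/2)\le\sqrt\theta\sinh(r/2)$. For $r\le1$, the mean value theorem then yields $\frac12\cosh(\frac12)(r-r')\ge\frac14(1-\theta)r$, and hence

$$r'\le\Big(1-\frac{1-\theta}{3}\Big)r.\tag{C4}$$

### 2. The fixed point moves slowly

We claim that

$$\frac{|p'(s)|}{\operatorname{Re}p(s)}\le[1-\theta(s)]\,\alpha(\eta).\tag{C5}$$

The fixed-point equation implies

$$p'=\frac{1-q^2}{D^2-h^2},\qquad s(1-q^2)=(1-h^2-s^2)q,\qquad \frac{(D\pm h)^2}{D}=s^2+(1\pm h)^2 .$$

Put $W_\pm=|s^2+(1\pm h)^2|^{1/2}$ and $\chi=|1-q^2|/(1+|q|^2)$. The last two identities give

$$\chi\le\min\Big\{1,\frac{|1-h^2-s^2|}{2|s|}\Big\},\qquad |D^2-h^2|=|D|W_+W_-,\qquad 4|D|\le(W_++W_-)^2.$$

Also $|W_+-W_-|\le2\sqrt h$. Together with Eq. (C3), these relations yield

$$\frac{\eta|p'|}{(1-\theta)\operatorname{Re}p}=\frac{\chi|D|}{W_+W_-}\le1+\frac{\sqrt h}{2W_+}+\frac{\sqrt h\,\chi}{2W_-}.\tag{C6}$$

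Factorising $s^2+(1\pm h)^2$ shows that $W_\pm^2\ge\eta\max\{|s|,|1\pm h|\}$. Thus $\sqrt h/W_+\le\eta^{-1/2}$ and $\chi/W_-\le(\delta\eta)^{-1/2}$.

If $h\ge2$, then $h/\delta\le2$ and Eq. (C5) follows. If $h<2$, we also have $\chi\le\sqrt{|s|}+3\delta/(2\eta)$, so

$$\chi/W_-\le\eta^{-1/2}+\tfrac32\delta\eta^{-2}.$$

Inserting the smaller of the two bounds on $\chi/W_-$ into Eq. (C6) proves Eq. (C5) in this case too.

### 3. The response of the chain

Replace $\lambda$ by $\zeta$, with $\operatorname{Re}\zeta\ge0$ and $\epsilon=6|\zeta|\alpha(\eta)\le1$. In particular $|\zeta|\le\eta/6$.

The function $-\log\theta$ is positive and harmonic in the right half-plane. By Harnack's inequality, on the segment from $s_k$ to $s_{k-1}$ it is at most twice its value at $s_k$. By concavity of $1-e^{-u}$, the same holds for $1-\theta$. Writing $\theta_k=\theta(s_k)$, Eq. (C5) gives

$$\operatorname{dist}(p(s_k),p(s_{k-1}))\le\epsilon(1-\theta_k)/3.$$

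Let $r_k=\operatorname{dist}(P_{k+1},p(s_k))$. If $r_k\le\epsilon$, Eq. (C4) and the triangle inequality give

$$r_{k-1}\le\Big(1-\frac{1-\theta_k}3\Big)r_k+\frac{1-\theta_k}3\,\epsilon\le\epsilon.$$

To start the induction, replace $d_m$ by $\min\{d_m,L\}$. Then $r_L=0$, so $r_0\le\epsilon$. The cutoff can be removed as $L\to\infty$, by the expansion used in Eq. (A2) and dominated convergence of the Laplace transforms.

The map $P\mapsto1/(s+h^2P)$ does not increase hyperbolic distances, by the Schwarz–Pick lemma. Hence, for every $\omega$,

$$|g_\zeta(s)-g_0(s)|\le1.05\,\epsilon\sqrt{\operatorname{Re}g_\zeta(s)\operatorname{Re}g_0(s)}.\tag{C7}$$

### 4. From the chain to the probe

Fix the readout time $\tau$ and take $\eta=1/\tau$. Let $\kappa_\zeta$ be the kernel whose Laplace transform is $g_\zeta$. Let $v$ solve Eq. (9) at $\lambda=0$, and let $\phi$ solve the transposed equation at $\zeta$ backwards from $\phi(\tau)=n$. Define, on $[0,\tau]$ and zero elsewhere,

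$$u(\tau')=(J_pv_2)(\tau'),\qquad w(\tau')=(J_p\phi_2)(\tau-\tau').$$

Both $v(0)$ and $n$ are supported on $m=1,2$. Solving for the chain components gives $v_3=\kappa_0*u$ and $\phi_3(\tau-\tau')=-(\kappa_\zeta*w)(\tau')$, where $*$ denotes convolution. Integrating

$$\frac{d}{d\tau'}(\phi_1v_1+\phi_2v_2)=-J_p(\phi_3v_2+\phi_2v_3)$$

yields

$$\mu(0)-\mu(\zeta)=[w*(\kappa_\zeta-\kappa_0)*u](\tau).\tag{C8}$$

Next, the derivative of $|v_1|^2+|v_2|^2$ is $-2\operatorname{Re}[\bar u\,(\kappa_0*u)]$. Multiply this by $e^{-2\eta\tau'}$, integrate by parts and apply Plancherel's theorem. The same argument applies to $\phi$ in reversed time. We find

$$\int\frac{d\omega}{2\pi}\operatorname{Re}g_0\,|\hat u|^2\le\frac12,\qquad \int\frac{d\omega}{2\pi}\operatorname{Re}g_\zeta\,|\hat w|^2\le\frac12.\tag{C9}$$

Write Eq. (C8) as an inverse Laplace transform along $\operatorname{Re}s=\eta$. Eqs. (C7) and (C9), with the Cauchy–Schwarz inequality, give

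$$|\mu(\zeta)-\mu(0)|\le\tfrac e2(1.05\,\epsilon)\le\tfrac32\epsilon.$$

If $12\lambda\alpha(\eta)\le1$, this holds throughout $|\zeta-\lambda|<\lambda$, and Eq. (A1) gives $\lambda|\partial_\lambda\mu|\le18\lambda\alpha(\eta)$. Otherwise the same inequality follows from $\lambda|\partial_\lambda\mu|\le1/2$. Since $1/t=2\eta$, Eq. (4) implies

$$\frac{\lambda^2F}{t}\le\min\Big\{\frac\eta2,\;18\lambda\eta\,\alpha(\eta)\Big\}.\tag{C10}$$

For any $b\ge0$, weighted geometric means give

$$\min\{\eta/2,\,36b\,\eta^{-1/2}\}\le9b^{2/3},\qquad \min\{\eta/2,\,36b\,\eta^{-2}\}\le9b^{1/3}.$$

Applying these term by term to Eq. (C1), we obtain

$$\lambda R_\perp\le18\lambda+9\lambda^{2/3}+9\min\{(\lambda^2/\delta)^{1/3},(\lambda\delta)^{1/3}\}.$$

For $\lambda\le1$ and $x=\delta/\sqrt\lambda$, this gives Eq. (14).

## Appendix D: Lower bound in Result 3

We tune the probe just above the upper band edge. Implied constants depend only on $h$.

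On the sites $m\ge3$, a diagonal change of phases turns $A$ into $iB$. The matrix $B$ is real symmetric, with off-diagonal entries $h,1,h,1,\dots$, so $\|B\|\le1+h$. For a large length $\xi$, put

$$\varrho=1-1/\xi,\qquad E=\sqrt{1+h^2+h(\varrho+\varrho^{-1})},\qquad \eta=\lambda\xi,\qquad s=\eta+iE.$$

Let $S=E-B$ and $\Gamma=\eta+\lambda K$. Then $S\ge E-1-h\gtrsim\xi^{-2}$. With $e_3$ the first basis vector and $y=(S-i\Gamma)^{-1}e_3$, we have

$$g=-i\langle e_3,y\rangle,\qquad \partial_\lambda g=y^{\mathsf T}Ky,$$

where the derivative is taken at fixed $s$.

Substitution shows that

$$y_0=S^{-1}e_3=(c_0,\varrho,c_0\varrho,\varrho^2,\dots),\qquad c_0=(1+h\varrho)/E.$$

Summing geometric series gives $\|y_0\|\lesssim\xi^{1/2}$, $\|Ky_0\|\lesssim\xi^{3/2}$, $\|\Gamma y_0\|\lesssim\lambda\xi^{3/2}$ and $y_0^{\mathsf T}Ky_0\gtrsim\xi^2$.

The difference $\Delta=y-y_0$ obeys $(S-i\Gamma)\Delta=i\Gamma y_0$. Taking the scalar product with $\Delta$ shows that both $\langle\Delta,S\Delta\rangle$ and $\langle\Delta,\Gamma\Delta\rangle$ are at most $\|\Delta\|\|\Gamma y_0\|$. With $b=\lambda\xi^3$, it follows that

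$$\|\Delta\|\lesssim b\,\xi^{1/2},\qquad \langle\Delta,K\Delta\rangle\lesssim b\,\xi^2,\qquad |y^{\mathsf T}Ky-y_0^{\mathsf T}Ky_0|\lesssim b\,\xi^2.$$

Fix $b$ to be a sufficiently small constant, so that $\xi=(b/\lambda)^{1/3}$ and $|\partial_\lambda g|\gtrsim\xi^2$. Moreover, $\langle e_3,\Delta\rangle=\langle y_0,S\Delta\rangle=i\langle\Gamma y_0,y\rangle$, which gives $g=-ic_0+O(\lambda\xi^2)$.

Choose $J_p^2=1/\xi$ and $h_p^2=E^2-Ec_0/\xi$. The latter is of order one for large $\xi$. The denominator in Eq. (A3) is then $O(\eta)$, and

$$|\partial_\lambda\hat z|=\frac{J_p^2h_p^2|\partial_\lambda g|}{|s^2+h_p^2+sJ_p^2g|^2}\gtrsim\frac{\xi}{\eta^2}.$$

Eq. (A5) gives $R_z\gtrsim\lambda\xi^2/\eta=\xi$, as claimed.

## Appendix E: Proof of Result 4

The superoperators $[\sigma_i^z,\cdot]$ are self-adjoint. They commute with each other and with every $\Theta_j$. Since $\|f\|\le\Phi$, we have $0\le\mathcal K_f\le\Phi\mathcal K$. The proof of Result 1 then gives the upper bound in Eq. (15).

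For the lower bound, note that

$$(\mathcal K_f-\mathcal K)\gamma_m=2\sum_{1\le i<j\le d_m}f_{ij}\,\sigma_i^z\sigma_j^z\gamma_m .$$

The Pauli strings on the right are distinct for distinct triples $(i,j,m)$. Indeed, multiplication by $\sigma_i^z\sigma_j^z$ changes neither the set of sites carrying $\sigma^x$ or $\sigma^y$, nor a terminal $\sigma^z$. These two features determine $m$, and hence also $i$ and $j$.

The uncorrelated solution $\psi=\sum_mv_m\gamma_m$ therefore satisfies

$$\|(\mathcal K_f-\mathcal K)\psi\|^2\le2(\Phi-1)\langle\psi,\mathcal K\psi\rangle.$$

The decay of its norm gives $\int_0^\tau\langle\psi,\mathcal K\psi\rangle d\tau'\le1/(2\operatorname{Re}\zeta)$. By Duhamel's formula and the Cauchy–Schwarz inequality, the mean $z_f$ under correlated noise obeys

$$|z_f-z|\le|\zeta|\sqrt{\frac{(\Phi-1)\tau}{\operatorname{Re}\zeta}}\le2\sqrt{(\Phi-1)\lambda t}.$$

The last step uses $|\zeta|^2\le2\lambda\operatorname{Re}\zeta$, which holds for $|\zeta-\lambda|<\lambda$. Eq. (A1) now yields

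$$\sqrt{\lambda/t}\;|\partial_\lambda z_f|\ge\sqrt{\lambda/t}\;|\partial_\lambda z|-2\sqrt{\Phi-1}.$$

Taking the supremum over $t$ completes the proof.
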